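\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Stat}[Thm]{Statement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Inner uniform estimates and dimension]{Inner uniform estimates for quasigeodesics depend exponentially on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gromov hyperbolic domain, John domain, inner uniform domain, quasigeodesic, Gehring--Hayman inequality}

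\begin{abstract}
The main theorem of a preprint of Guo, Huang, Li and Wang [arXiv, August 2025] asserts that every $c_0$-quasigeodesic in a $\delta$-Gromov hyperbolic $c$-John domain of a Banach space is $b$-inner uniform with $b=b(\delta,c,c_0)$. We show that this assertion is false. Every infinite dimensional Banach space contains a Gromov hyperbolic John domain that is not inner uniform, which answers a question of V\"ais\"al\"a in the negative. In $\R^n$, the same construction forces $b$ to grow exponentially with $n$. We then give a short proof of the corrected theorem: in an $n$-dimensional normed space one can take $b=C^n$ with $C=C(\delta,c,c_0)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The uniformization theory of Bonk, Heinonen and Koskela \cite{BHK} relates the shape of a domain to the negative curvature of its quasihyperbolic metric. Some of its Euclidean conclusions are proved with Lebesgue measure, and it is natural to ask which of them survive in infinite dimensions. This paper settles the question for inner uniformity.

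Let $E$ be a real Banach space, $D\subsetneq E$ a domain, and $d_D(z)=\dist(z,\partial D)$. The \emph{inner distance} $\sigma_D(x,y)$ is the infimum of the lengths $\ell(\alpha)$ of the curves $\alpha\subset D$ from $x$ to $y$.

\begin{defn}
Let $c\ge1$. A rectifiable curve $\gamma\subset D$ from $x$ to $y$ is a \emph{$c$-cone curve} if
\[
\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le c\,d_D(z)\qquad\text{for all }z\in\gamma .
\]
Such a curve is \emph{$c$-inner uniform} if $\ell(\gamma)\le c\,\sigma_D(x,y)$, and \emph{$c$-uniform} if $\ell(\gamma)\le c|x-y|$. The domain is \emph{$c$-John}, \emph{$c$-inner uniform} or \emph{$c$-uniform} if any two of its points are joined by a curve of the first, second or third kind, respectively.
\end{defn}

The quasihyperbolic length of a curve is $\ell_k(\gamma)=\int_\gamma |dz|/d_D(z)$. Its infimum over the curves from $x$ to $y$ is the quasihyperbolic distance $k_D(x,y)$.

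\begin{defn}
A curve $\gamma\subset D$ is a \emph{$c_0$-quasigeodesic} if $\ell_k(\gamma[u,v])\le c_0k_D(u,v)$ for all $u,v\in\gamma$. The domain $D$ is \emph{$\delta$-Gromov hyperbolic} if
\begin{equation}\label{eq:hyp}
(x|z)_p\ge\min\{(x|y)_p,(y|z)_p\}-\delta\qquad\text{for all }x,y,z,p\in D,
\end{equation}
where $2(x|y)_p=k_D(x,p)+k_D(y,p)-k_D(x,y)$.
\end{defn}

In $\R^n$, condition \eqref{eq:hyp} is equivalent to the thinness of geodesic triangles, with constants independent of $n$. The basic Euclidean result is the following.

\begin{Thm}[{\cite[Theorem 1.11 and Proposition 7.12]{BHK}}]\label{thm:BHK}
A bounded domain in $\R^n$ is inner uniform if and only if it is Gromov hyperbolic and John. If it is $\delta$-Gromov hyperbolic and $c$-John, then it is $b$-inner uniform with $b=b(n,\delta,c)$.
\end{Thm}

V\"ais\"al\"a \cite[3.17]{Vtube} asked whether Gromov hyperbolic John domains remain inner uniform in infinite dimensions. Guo, Huang, Li and Wang announced a positive answer in the following form.

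\begin{Stat}[{claimed in \cite[Theorems 1.4 and 1.6]{GHLW}}]\label{stat}
In a $\delta$-Gromov hyperbolic $c$-John domain of $\R^n$, or of any Banach space, every $c_0$-quasigeodesic is $b$-inner uniform with $b=b(\delta,c,c_0)$. In particular, the domain is $b$-inner uniform.
\end{Stat}

Statement \ref{stat} has two parts. The cone condition does hold with a dimension-free constant; see Zhou--Li--Rasila \cite{ZLR}, Zhou--Ponnusamy \cite{ZP}, Allu--Pandey \cite{AP} and \cite[Theorem 3.1]{GHLW}. The other part is the Gehring--Hayman inequality $\ell(\gamma)\le b\,\sigma_D(x,y)$, and this part fails.

\subsection{Main results}

Our first result shows that Statement \ref{stat} cannot be proved as it stands: both its Euclidean and its Banach space versions are false.

\begin{thm}\label{thm:counter}
There are absolute constants $C,n_0,\varepsilon>0$ with the following property. Let $E$ be an infinite dimensional Banach space, or the Euclidean space $\R^n$ with $n\ge n_0$. Then there is a bounded domain $D\subset E$ such that:
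\begin{enumerate}
\item $D$ is the image of a convex $C$-uniform domain in $E$ under a homeomorphism that is $C$-bi-Lipschitz in the quasihyperbolic metrics;
\item $D$ is $C$-Gromov hyperbolic and $C$-John;
\item if $\dim E=\infty$, then $D$ is not $b$-inner uniform for any $b$, and if $E=\R^n$, then $D$ is not $e^{\varepsilon n}$-inner uniform.
\end{enumerate}
\end{thm}

By (1), the same domains contradict the dimension-free Gehring--Hayman inequality stated in \cite{GHW} for coarsely quasihyperbolic images of uniform domains.

\begin{cor}\label{cor:GH}
Let $D$ be as in Theorem \ref{thm:counter}. If $\dim E=\infty$, then the ratio $\ell(\gamma)/\sigma_D(x,y)$ is unbounded over the $2$-quasigeodesics $\gamma\subset D$, where $x,y$ are the end points of $\gamma$. If $E=\R^n$ and $n$ is large, then this ratio exceeds $e^{\varepsilon n}$ for some quasihyperbolic geodesic.
\end{cor}

Our second result is the corrected form of Statement \ref{stat}.

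\begin{thm}\label{thm:true}
Let $E$ be a normed space of dimension $n<\infty$, and let $D\subsetneq E$ be a $\delta$-Gromov hyperbolic $c$-John domain. If $\gamma\subset D$ is a $c_0$-quasigeodesic and $\alpha\subset D$ is any curve with the same end points, then
\[
\ell(\gamma)\le b\diam\alpha,\qquad\text{where}\quad b=c_2\,(8c+1)^{\delta n/\log 2},\quad c_2=c_2(\delta,c,c_0).
\]
Moreover, $\gamma$ is $b$-inner uniform.
\end{thm}

Thus, for fixed $c_0$ and fixed sufficiently large $\delta$ and $c$, the logarithm of the best constant $b$ in $\R^n$ is comparable to $n$ as $n\to\infty$.

\subsection{Short comments on the proofs}

The model for Theorem \ref{thm:counter} is the half-plane $\{(s,t):t>0\}$ with length element $t\sqrt{ds^2+dt^2}$. Its quasihyperbolic metric is twice the hyperbolic metric, and vertical segments are cone curves. A horizontal unit segment at height $t$, however, has length only $t$, so the whole boundary collapses to a point. For abstract spaces this collapse is known: see Rogovin--Shibahara--Zhou \cite[Section 4]{RSZ}, who also credit related results of Butler and of Bj\"orn--Bj\"orn--Shanmugalingam.

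Our contribution is to realize this model by an open subset of $E$. We thicken a piece of the half-plane to a convex wedge, fold the edge of the wedge into the origin by two shears, and apply the map $z\mapsto|z|z$. The fold sends different pieces in different directions, an idea familiar from V\"ais\"al\"a's broken tubes \cite{Vtube}. It is built from a sum of bump functions, as in Assouad's embedding theorem \cite{As}.

The existence of some dimension-dependent Gehring--Hayman constant is not new; see \cite{BHK}, and \cite{KLM,GHW3} for metric spaces. The point of Theorem \ref{thm:true} is the exponential bound and the brevity of its proof. As in \cite[Section 4]{GHLW}, we push $\alpha$ towards the midpoint of $\gamma$. We then observe that the pushed points lie in at most $(8c+1)^n$ quasihyperbolic unit balls, and that a chain of $m$ points costs only about $\delta\log_2m$ in \eqref{eq:hyp}. No modulus estimate or uniformization is needed. No result of \cite{GHLW}, \cite{GHW} or \cite{GHW3} is used in this paper.

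\smallskip
\textbf{Structure.} Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:cone} gives a short proof of the cone property. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}; from the earlier sections its proof needs only Lemma \ref{lem:known}. Remark \ref{rem:gap} locates a gap in \cite{GHLW}. Theorem \ref{thm:true} is proved in Section \ref{sec:true}.

\smallskip
\textbf{Notation.} The norm is $|\cdot|$, $[x,y]$ is a line segment, $\gamma[x,y]$ is a subcurve, and $r_+=\max\{r,0\}$. We write $X\lesssim Y$ if $X\le CY$ with an \emph{absolute} constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Outside Section \ref{sec:counter} we abbreviate $d=d_D$ and $k=k_D$.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

\subsection{List of coefficients}
The following constants are used in Sections \ref{sec:cone} and \ref{sec:true}.
\begin{enumerate}
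\item $a=2c+1$ and $A=\max\{c_0,a^2\}$;
\item $M=M(\delta,A)$ is given by Lemma \ref{lem:stab}, and $M_1=2M+\delta$;
\item $c_1=c_0a^2e^{2M_1}$ and $c_2=\max\{2c_0e^{c_0},\,8c_1e^{2M+2\delta+2}\}$.
\end{enumerate}

\subsection{Quasihyperbolic distance and carrot curves}

Since $d$ is $1$-Lipschitz,
\begin{equation}\label{eq:log}
k(x,y)\ge\Big|\log\frac{d(x)}{d(y)}\Big|,
\end{equation}
and integration along $[x,y]$ gives
\begin{equation}\label{eq:local}
k(x,y)\le\frac{2|x-y|}{d(x)}\le1\qquad\text{if }|x-y|\le \frac{d(x)}2 .
\end{equation}

A curve $\beta\subset D$ starting at $u$ is a \emph{$c$-carrot curve} if $\ell(\beta[u,z])\le c\,d(z)$ for all $z\in\beta$. The point bisecting the length of a $c$-cone curve splits it into two $c$-carrot curves. The next observation is essentially \cite[Lemma 3.1]{ZP}.

\begin{lem}\label{lem:carrot}
If $v$ precedes $w$ on a $c$-carrot curve $\beta$, then
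\[
\ell_k(\beta[v,w])\le a\log\frac{a\,d(w)}{d(v)}\le A\,k(v,w)+A .
\]
\end{lem}

\begin{proof}
Let $z\in\beta[v,w]$ and $\tau=\ell(\beta[v,z])$. Adding $2c\,d(z)\ge2\tau$ and $d(z)\ge d(v)-\tau$, we get $a\,d(z)\ge d(v)+\tau$. We integrate this bound and then use it at $z=w$:
\[
\ell_k(\beta[v,w])\le a\log\frac{d(v)+\ell(\beta[v,w])}{d(v)}\le a\log\frac{a\,d(w)}{d(v)} .
\]
The remaining inequality follows from \eqref{eq:log}.
\end{proof}

\subsection{Gromov hyperbolic domains}

Repeated bisection of a chain $u_0,\dots,u_m$ and \eqref{eq:hyp} give
\begin{equation}\label{eq:chain}
(u_0|u_m)_p\ge\min_{1\le i\le m}(u_{i-1}|u_i)_p-\delta\lceil\log_2m\rceil .
\end{equation}
The next two lemmas contain all that we quote about hyperbolicity.

\begin{lem}\label{lem:known}
Let $D$ and $D'$ be proper subdomains of Banach spaces.
\begin{enumerate}
\item If $D$ is $c$-uniform, then it is $\delta(c)$-Gromov hyperbolic \cite[Theorem 2.12]{Vunif}.
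\item If $D$ is $\delta$-Gromov hyperbolic and there is an $L$-bi-Lipschitz homeomorphism $(D,k_D)\to(D',k_{D'})$, then $D'$ is $\delta'(\delta,L)$-Gromov hyperbolic \cite[Theorem 3.18]{Vhyp}.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:stab}
Let $D$ be $\delta$-Gromov hyperbolic, and let $\beta\subset D$ be a curve from $x$ to $y$ with $\ell_k(\beta[v,w])\le A\,k(v,w)+A$ for all $v,w\in\beta$. Then
\[
|k(p,\beta)-(x|y)_p|\le M=M(\delta,A)\qquad\text{for all }p\in D .
\]
\end{lem}

\begin{proof}
Take an arc $\beta'$ from $x$ to $y$ with $\ell_k(\beta')\le k(x,y)+1$. The standard estimate \cite[2.33]{Vhyp} gives $|k(p,\beta')-(x|y)_p|\le2\delta+1$. When parametrized by $\ell_k$, both $\beta$ and $\beta'$ are $(A,1)$-quasi-isometric paths in the length space $(D,k)$. By the stability theorem \cite[Theorem 3.7]{Vhyp}, the Hausdorff distance between two such paths with common end points is bounded in terms of $\delta$ and $A$.
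\end{proof}

Lemma \ref{lem:stab} applies to $c_0$-quasigeodesics and, by Lemma \ref{lem:carrot}, to $c$-carrot curves.

\section{Dimension-free cone property of quasigeodesics}\label{sec:cone}

This section proves the part of Statement \ref{stat} that is true. The result is known \cite{AP,GHLW}, and the comparison with carrot curves comes from \cite{ZP}.

\begin{thm}\label{thm:cone}
In a $\delta$-Gromov hyperbolic $c$-John domain of a Banach space, every $c_0$-quasigeodesic is a $c_1$-cone curve.
\end{thm}

\begin{proof}
Let $\gamma$ be a $c_0$-quasigeodesic from $x$ to $y$, and fix $p\in\gamma$. Call $z\in\gamma$ \emph{good} if
\begin{equation}\label{eq:good}
d(z)\le a\,e^{2M_1}d(p)\,e^{-k(z,p)/a}.
\end{equation}
We claim that if $u\in\gamma[x,p]$ and $v\in\gamma[p,y]$, then $u$ or $v$ is good.

Join $u$ to $v$ by a $c$-cone curve $\beta$, and let $w$ bisect its length. Lemma \ref{lem:stab} for $\gamma[u,v]$ gives $(u|v)_p\le M$. By \eqref{eq:hyp} and symmetry, we may assume that $(u|w)_p\le M+\delta$. Lemma \ref{lem:stab} for the carrot curve $\beta[u,w]$ then gives $q\in\beta[u,w]$ with $k(p,q)\le M_1$. By Lemma \ref{lem:carrot} and \eqref{eq:log},
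\[
k(u,p)\le M_1+a\log\frac{a\,d(q)}{d(u)}\le M_1+a\log\frac{a\,e^{M_1}d(p)}{d(u)} .
\]
Hence $u$ is good, and the claim follows.

By the claim, one of $\gamma[x,p]$ and $\gamma[p,y]$ consists entirely of good points. Parametrize it by $\tau=\ell_k(\gamma[p,z])$. Then $|dz|=d(z)\,d\tau$ and $k(z,p)\ge\tau/c_0$, so by \eqref{eq:good} its length is at most
\[
a\,e^{2M_1}d(p)\int_0^\infty e^{-\tau/(ac_0)}\,d\tau=c_1d(p).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

\subsection{Preparation for the proof}

Put $\eta=1/200$. If $\dim E=\infty$, let $N=\infty$ and $2^{-N}=0$. If $E=\R^n$, let $N$ be the largest integer with
\begin{equation}\label{eq:N}
2^{N+2}\le e^{\eta^2(n-2)/4},
\end{equation}
and take $n$ so large that $N\ge2$. Let $(s_i,t_i)$, $i\in I$, be the dyadic points
\[
(m2^{-j},2^{-j}),\qquad j,m\in\mathbb Z,\quad 0\le j\le N,\quad 0\le m\le2^j .
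\]
The set $I$ is countable, and $\#I\le2^{N+2}$ if $N$ is finite. We first assign a direction in $E$ to each dyadic point. This is the only step that needs a large dimension.

\begin{lem}\label{lem:coord}
There is a decomposition $E=\R\times\R\times V$, with $V$ a closed subspace, such that
\begin{equation}\label{eq:norm}
|(s,t,v)|\le|s|+|t|+|v|\le17\,|(s,t,v)| .
\end{equation}
Moreover, there are unit vectors $e_i\in V$ and functionals $e_i^*\in V^*$, $i\in I$, such that
\begin{equation}\label{eq:biorth}
\|e_i^*\|\le4,\qquad e_i^*(e_i)=1,\qquad |e_i^*(e_j)|\le\eta\quad(i\ne j).
\end{equation}
\end{lem}

\begin{proof}
Let $\dim E=\infty$. By Mazur's theorem \cite[Theorem 1.a.5 and its proof]{LT}, $E$ contains a basic sequence of unit vectors with basis constant at most $2$. (In a Hilbert space, take an orthonormal sequence.) Its coordinate functionals extend to $E$ with norm at most $4$. Use the first two vectors for the $s$- and $t$-axes, let $V$ be the common kernel of the first two functionals, and index the remaining vectors and functionals by $I$. For $z=(s,t,v)$ we have $|s|,|t|\le4|z|$, and hence $|v|\le9|z|$.

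If $E=\R^n$, let $V=\R^{n-2}$. Choose the $e_i$ independently and uniformly from $\{\pm(n-2)^{-1/2}\}^{n-2}$, and put $e_i^*=\langle\cdot,e_i\rangle$. For $i\neq j$, the product $\langle e_i,e_j\rangle$ is the mean of $n-2$ independent random signs. By Hoeffding's inequality, $|\langle e_i,e_j\rangle|>\eta$ has probability at most $2e^{-\eta^2(n-2)/2}$. By \eqref{eq:N}, the sum of these probabilities over all unordered pairs is less than $1$. So some choice satisfies \eqref{eq:biorth}.
\end{proof}

Let $Q=(0,1)\times(2^{-N},1)$, and consider the convex wedge
\[
W=\{(s,t,v)\in Q\times V:\ |v|<\eta t\}.
\]
Write $t(w)$ for the second coordinate of $w$. Since $(s,0,v)\notin W$,
\begin{equation}\label{eq:dW}
d_W(w)\le t(w)\qquad\text{for all }w\in W .
\end{equation}

\begin{lem}\label{lem:W}
The domain $W$ is uniform with an absolute constant.
\end{lem}

\begin{proof}
By \eqref{eq:norm}, $\diam W\le3$, and $o=(\frac12,\frac12,0)$ satisfies $d_W(o)\gtrsim1$. Given $x,y\in W$, put $\lambda=|x-y|/3$ and $q=(1-\lambda)x+\lambda o$. The segments $[x,q]$ and $[y,q]$ have length at most $2|x-y|$. Since $d_W$ is concave on $W$, we have $d_W(q)\ge\lambda d_W(o)\gtrsim|x-y|$. By concavity again, $d_W(z)\gtrsim|z-x|$ on $[x,q]$ and $d_W(z)\gtrsim|z-y|$ on $[y,q]$. Thus $[x,q]\cup[q,y]$ is the required curve.
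\end{proof}

\subsection{Folding the wedge}

The following lemma is the main step. It moves each point of $W$ to a distance from the origin comparable to its height, with bounded local distortion.

\begin{lem}\label{lem:fold}
There is a homeomorphism $H$ of $W$ onto a domain $G\subset E\setminus\{0\}$ such that $H$ and $H^{-1}$ are locally $L$-Lipschitz with an absolute constant $L$, and
\[
|H(w)|\approx t(w),\qquad d_G(H(w))\approx d_W(w)\qquad\text{for all }w\in W .
\]
\end{lem}

\begin{proof}
We compose two shears. The first records the approximate value of $s$ in the $V$-coordinate. The second reads off this value and subtracts it from $s$.

\smallskip
\emph{Step 1: the first shear.} For $(s,t)\in Q$ and $i\in I$, set
\[
g_i(s,t)=\Big(\tfrac34t_i-\max\{|s-s_i|,|t-t_i|\}\Big)_+ .
\]
If $g_i(s,t)>0$, then $4t/7<t_i<4t$ and $|s-s_i|<3t_i/4$. This leaves at most three values of $t_i$, and at most two values of $s_i$ for each. Also $\frac34t_i-|t-t_i|\le t-\frac14t_i$. Hence
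\begin{equation}\label{eq:g1}
\text{at most six $g_i(s,t)$ are nonzero, and for these }\ g_i(s,t)\le t,\quad |s-s_i|\le3t .
\end{equation}
Choosing $i$ with $t_i/2<t\le t_i$ and $|s-s_i|\le t_i/2$, we also see that
\begin{equation}\label{eq:g2}
\max_i g_i(s,t)\ge t/4 .
\end{equation}
Let $F=\sum_ig_ie_i\colon Q\to V$. By \eqref{eq:g1},
\[
|F(s,t)|\le6t,\qquad |F(s,t)-F(s',t')|\le12\max\{|s-s'|,|t-t'|\}.
\]
Therefore
\[
S(s,t,v)=(s,\,t,\,v+F(s,t))
\]
is a bi-Lipschitz homeomorphism of $Q\times V$ onto itself, with an absolute constant. The set $U=S(W)$ is open, and so is its projection
\[
\Omega=\{(t,u)\in\R\times V:\ (s,t,u)\in U\text{ for some }s\}.
\]

\smallskip
\emph{Step 2: recovering $s$ from $(t,u)$.} Put $h_i(t,u)=(e_i^*(u)-t/10)_+$. If $(s,t,u)\in U$, then $u=F(s,t)+v$ with $|v|<\eta t$. So \eqref{eq:biorth} and \eqref{eq:g1} give
\[
|e_i^*(u)-g_i(s,t)|\le6\eta t+4\eta t=t/20\qquad\text{for all }i\in I .
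\]
In particular, $h_i(t,u)>0$ implies $g_i(s,t)>0$. By \eqref{eq:g1} and \eqref{eq:g2}, the following hold whenever $(s,t,u)\in U$:
\begin{enumerate}
\item[(a)] at most six $h_i(t,u)$ are nonzero, and for these $|s-s_i|\le3t$;
\item[(b)] $\sum_ih_i(t,u)\ge t/4-t/20-t/10=t/10$.
\end{enumerate}
Thus the weighted mean
\[
\varphi(t,u)=\frac{\sum_is_i\,h_i(t,u)}{\sum_ih_i(t,u)}
\]
is well defined on $\Omega$, and
\begin{equation}\label{eq:phi}
|s-\varphi(t,u)|\le3t\qquad\text{for all }(s,t,u)\in U .
\end{equation}

We check that $\varphi$ is locally Lipschitz with an absolute constant. Fix $(s,t,u)\in U$. Choose a neighborhood $O$ of $(t,u)$ such that $(s,t',u')\in U$ and $t/2<t'<2t$ for all $(t',u')\in O$. Let $\omega,\omega'\in O$. Since $\sum_i(s_i-\varphi(\omega'))h_i(\omega')=0$, we have
\[
\varphi(\omega)-\varphi(\omega')=\frac{\sum_i\big(s_i-\varphi(\omega')\big)\big(h_i(\omega)-h_i(\omega')\big)}{\sum_ih_i(\omega)} .
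\]
By (b), the denominator is at least $t/20$. By (a) and \eqref{eq:phi}, the numerator has at most twelve nonzero terms, and in each of them
\[
|s_i-\varphi(\omega')|\le|s_i-s|+|s-\varphi(\omega')|\le12t .
\]
The $h_i$ are Lipschitz with an absolute constant, so $|\varphi(\omega)-\varphi(\omega')|\lesssim|\omega-\omega'|$.

\smallskip
\emph{Step 3: the second shear.} The map
\[
T(s,t,u)=(s-\varphi(t,u),\,t,\,u)
\]
is a homeomorphism of the open set $\R\times\Omega\supset U$ onto itself; its inverse adds $\varphi(t,u)$ to $s$. Hence $H=T\circ S$ maps $W$ homeomorphically onto a domain $G$, and $H$ and $H^{-1}$ are locally $L$-Lipschitz with $L$ absolute. The second coordinate of $H(s,t,v)$ is $t$, and the other two have norm at most $3t$ and $7t$. So $|H(w)|\approx t(w)$ by \eqref{eq:norm}, and $0\notin G$.

\smallskip
\emph{Step 4: distance to the boundary.} Let $w\in W$ and $y\notin G$. Let $y'$ be the first point outside $G$ on the segment from $H(w)$ to $y$. The map $H^{-1}$ is $L$-Lipschitz on the half-open segment $[H(w),y')$. By completeness it has a limit $w'$ at $y'$, and $|w-w'|\le L|H(w)-y|$. If $w'$ were in $W$, continuity would give $y'=H(w')\in G$. So $w'\notin W$, and hence $d_W(w)\le L\,d_G(H(w))$. Exchanging the roles of $H$ and $H^{-1}$ gives the reverse estimate.
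\end{proof}

\subsection{The radial stretch}

Let $f(z)=|z|z$, which is a homeomorphism of $E$ onto itself. We define
\[
\Phi=f\circ H\qquad\text{and}\qquad D=\Phi(W)=f(G).
\]
Then $D$ is a bounded domain.

\begin{lem}\label{lem:Phi}
The maps $\Phi$ and $\Phi^{-1}$ preserve rectifiability of curves. Arc length and distance to the boundary transform according to
\begin{equation}\label{eq:Phi}
|d\Phi(w)|\approx t(w)\,|dw|,\qquad d_D(\Phi(w))\approx t(w)\,d_W(w).
\end{equation}
\end{lem}

\begin{proof}
If $|z|\ge|z'|$, then $f(z)-f(z')=|z|(z-z')+(|z|-|z'|)z'$. The norm of the last term is at most $|z||z-z'|$. It is also at most $\frac12(|z|^2-|z'|^2)\le\frac12|f(z)-f(z')|$. Consequently, for all $z,z'\in E$,
\begin{equation}\label{eq:f}
\tfrac23\max\{|z|,|z'|\}\,|z-z'|\le|f(z)-f(z')|\le2\max\{|z|,|z'|\}\,|z-z'| .
\end{equation}
Together with Lemma \ref{lem:fold}, this gives $|\Phi(w')-\Phi(w'')|\approx t(w)|w'-w''|$ for all $w',w''$ in a small neighborhood of $w$. The assertions on curves follow.

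Now let $z\in G$. The lower bound in \eqref{eq:f}, applied to all $z'\notin G$, gives $d_D(f(z))\ge\frac23|z|d_G(z)$. Conversely, choose $z'\notin G$ with $|z-z'|\le2d_G(z)$. Since $0\notin G$, we have $d_G(z)\le|z|$, and so $|z'|\le3|z|$. Then \eqref{eq:f} gives $d_D(f(z))\le12|z|d_G(z)$. It remains to take $z=H(w)$ and apply Lemma \ref{lem:fold}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:counter} and Corollary \ref{cor:GH}}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(1) The factor $t(w)$ cancels in the quotient of the two estimates \eqref{eq:Phi}. So $\Phi$ changes quasihyperbolic lengths by at most an absolute factor, and (1) follows from Lemma \ref{lem:W}.

(2) By (1) and Lemma \ref{lem:known}, $D$ is Gromov hyperbolic with an absolute constant. To verify the John condition, join two given points of $W$ by a curve $\beta$ from Lemma \ref{lem:W}. Let $w\in\beta$, and let $\beta'$ be the shorter of the two parts into which $w$ divides $\beta$. Then $\ell(\beta')\lesssim d_W(w)\le t(w)$ by \eqref{eq:dW}, so $t\lesssim t(w)$ on $\beta'$. By \eqref{eq:Phi},
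\[
\ell(\Phi(\beta'))\lesssim t(w)\,\ell(\beta')\lesssim t(w)\,d_W(w)\approx d_D(\Phi(w)).
\]
Thus $\Phi(\beta)$ is a cone curve with an absolute constant.

(3) Suppose that $D$ is $b$-inner uniform. For $2^{-N}<\theta<1$, put
\[
x=\Phi(\tfrac14,\theta,0),\qquad y=\Phi(\tfrac34,\theta,0).
\]
The segment from $\Phi^{-1}(x)$ to $\Phi^{-1}(y)$ lies in $W$ at height $\theta$. So $\sigma_D(x,y)\lesssim\theta$ by \eqref{eq:Phi}. Let $\gamma$ be a $b$-inner uniform curve from $x$ to $y$; then $\ell(\gamma)\lesssim b\theta$. By \eqref{eq:dW} and \eqref{eq:Phi}, we have $d_D(\Phi(w))\lesssim t(w)^2$. Using \eqref{eq:Phi} again and then the cone condition, we obtain
\[
1\lesssim\ell(\Phi^{-1}(\gamma))\lesssim\int_\gamma\frac{|dz|}{\sqrt{d_D(z)}}
\le2\int_0^{\ell(\gamma)/2}\sqrt{\frac b\tau}\,d\tau=\sqrt{8b\,\ell(\gamma)}\lesssim b\sqrt\theta .
\]
If $\dim E=\infty$, letting $\theta\to0$ gives a contradiction. If $E=\R^n$, take $\theta=2^{1-N}$. By the maximality of $N$ in \eqref{eq:N},
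\[
b\gtrsim2^{N/2}\gtrsim e^{\eta^2n/8}.
\]
This proves (3) with $\varepsilon=\eta^2/10$ and $n_0$ large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GH}]
Any two points of $D$ are joined by a $2$-quasigeodesic \cite[Theorem 3.3]{Vfree}, and by a quasihyperbolic geodesic if $E=\R^n$ \cite[Lemma 1]{GO}. By Theorem \ref{thm:cone}, these are $c_1$-cone curves with $c_1$ absolute. If they all satisfied $\ell(\gamma)\le b\,\sigma_D(x,y)$, then $D$ would be $\max\{b,c_1\}$-inner uniform. Now apply Theorem \ref{thm:counter}(3).
\end{proof}

\begin{rem}\label{rem:gap}
Here is one step at which the argument of \cite{GHLW} breaks down, in the notation and numbering of its August 2025 version. Lemma 4.14(3) there requires a certain distance to be at most $\rho_2-\rho_1-24A_0e^{36A_0}$. Claim IV in the proof of Lemma 4.15 invokes it with the bound $\frac34(\rho_1+\rho_2)+136A_0$. This suffices only if $\rho_2>7\rho_1$, whereas Lemma 4.15 assumes only $\rho_2\ge5\rho_1+24A_0e^{36A_0}$. The stronger condition eventually fails in the iteration of Section 4.7 there. Indeed, that iteration takes $(\rho_1,\rho_2)=(\tau_{1,i},\tau_{2,i})$, and its recursion gives $\tau_{2,i}-7\tau_{1,i}\to-544A_0<0$.
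\end{rem}

\section{Proof of Theorem \ref{thm:true}}\label{sec:true}

Let $x\ne y$ be the end points of $\gamma$, and put $r=\diam\alpha$. It suffices to prove $\ell(\gamma)\le br$. Inner uniformity then follows from Theorem \ref{thm:cone}, because $r\le\ell(\alpha)$ and $c_1\le b$.

\subsection{Preparation for the proof}

Suppose first that $d(x)\ge2r$. By \eqref{eq:local}, $\ell_k(\gamma)\le2c_0r/d(x)\le c_0$. Then $d\le e^{c_0}d(x)$ on $\gamma$ by \eqref{eq:log}, and so
\[
\ell(\gamma)\le e^{c_0}d(x)\,\ell_k(\gamma)\le2c_0e^{c_0}r\le br .
\]
We may therefore assume that $d(x)<2r$, so that $d<3r$ on $\alpha$.

Let $p$ bisect the length of $\gamma$, and set $R=\log\frac{d(p)}{4r}$. Theorem \ref{thm:cone} and Lemma \ref{lem:stab} give
\begin{equation}\label{eq:p}
\ell(\gamma)\le2c_1d(p)=8c_1e^Rr\qquad\text{and}\qquad(x|y)_p\le M .
\end{equation}
If $d(p)\le5r$, we are done. So assume that $d(p)>5r$.

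\subsection{The covering argument}

For $u\in\alpha$ we have $|u-p|\ge d(p)-d(u)>2r$. Hence the initial part of length $r$ of a $c$-cone curve from $u$ to $p$ is a $c$-carrot curve. Call it $\beta_u$, and let $u^*$ be its last point. Since $d<4r$ on $\beta_u$, \eqref{eq:log} gives $k(p,\beta_u)\ge R$. With Lemma \ref{lem:stab}, we obtain
\begin{equation}\label{eq:star}
|u^*-x|\le2r,\qquad d(u^*)\ge r/c,\qquad(u|u^*)_p\ge R-M .
\end{equation}

Let $Z$ be a maximal subset of $\{u^*:u\in\alpha\}$ whose points are at mutual distance at least $r/(2c)$. The open balls of radius $r/(4c)$ about these points are disjoint, and they lie in the ball of radius $2r+r/(4c)$ about $x$. Comparing volumes gives
\[
\#Z\le(8c+1)^n .
\]
This is the only use of the dimension.

By maximality, each $u^*$ is within distance $r/(2c)\le d(u^*)/2$ of some $z\in Z$. Then $k(u^*,z)\le1$ by \eqref{eq:local}, so $(u|z)_p\ge R-M-1$ by \eqref{eq:star}. Therefore the relatively open sets
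\[
O_z=\{u\in\alpha:\ (u|z)_p>R-M-2\},\qquad z\in Z,
\]
cover $\alpha$. Since $\alpha$ is connected, there are distinct $z_1,\dots,z_m\in Z$ with $x\in O_{z_1}$ and $y\in O_{z_m}$, and points $u_i\in O_{z_i}\cap O_{z_{i+1}}$ for $1\le i<m$. The chain
\[
x,\ z_1,\ u_1,\ z_2,\ \dots,\ u_{m-1},\ z_m,\ y
\]
has $2m$ links, each with Gromov product greater than $R-M-2$. By \eqref{eq:chain} and \eqref{eq:p},
\[
M\ge(x|y)_p\ge R-M-2-\delta\big(2+n\log_2(8c+1)\big).
\]
Inserting this bound for $R$ into \eqref{eq:p}, we conclude that
\[
\ell(\gamma)\le8c_1e^{2M+2\delta+2}(8c+1)^{\delta n/\log2}\,r\le br .
\]
This proves Theorem \ref{thm:true}.\qed

\end{document}
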